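\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\bt{{\mathbf t}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Common zeros and Gaussian cubature on the deltoid]
{Common zeros of generalized characteristic polynomials and
Gaussian cubature on the deltoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short elementary proof is given of Xu's theorem that the maximal minors of
certain perturbed Toeplitz matrices have the largest possible number of real,
simple common zeros and generate Gaussian cubature rules. The proof covers a
larger range of parameters, locates the zeros, and gives the measure of
orthogonality explicitly.
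\end{abstract}

\maketitle

\section{Introduction}

The maximal minors of a rectangular matrix pencil play the role of its
characteristic polynomials \cite{AS}. In \cite{X}, Xu found a family of pencils
for which these minors are orthogonal polynomials in two variables and their
common zeros are the nodes of Gaussian cubature rules. We derive his result from
a single $3\times 3$ determinant.

Let us first fix the notation. We write $\Pi_n^2$ for the space of polynomials in
$x$ and $y$ with complex coefficients and total degree at most $n$, and we put
$z=x+iy$ and $\bar z=x-iy$. For $a,c\in\CC$ and $m\ge1$, Xu's matrix is the
$m\times(m+1)$ matrix
$$
 A_m:=\left[\begin{matrix}
  z & \bar z & \bar a & & & \\
  c & z & \bar z & \bar c & & \\
    & \ddots & \ddots & \ddots & \ddots & \\
    & & c & z & \bar z & \bar c\\
    & & & a & z & \bar z
 \end{matrix}\right],
$$
the first two cases being
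$A_1=[\,z\ \ \bar z\,]$ and
$A_2=\left[\begin{smallmatrix} z&\bar z&\bar a\\ a&z&\bar z\end{smallmatrix}\right]$.
Number the columns $0,1,\ldots,m$. For $0\le k\le m$, the generalized
characteristic polynomial $Q_k^m$ is the minor obtained by deleting column $m-k$,
and $Q_0^0:=1$. The terms of degree $m$ are found by setting $a=c=0$, when the
minor splits into two triangular blocks. Hence
\begin{equation}\label{eq:monic}
   Q_k^m-z^{m-k}\bar z^k\in\Pi_{m-1}^2,\qquad 0\le k\le m.
\end{equation}
A common zero $(x,y)\in\CC^2$ of $Q_0^m,\ldots,Q_m^m$ is \emph{real} if it lies in
$\RR^2$. We call it \emph{simple} if the gradients of these polynomials at the
point span $\CC^2$; this implies simplicity in the sense of \cite{X}, where only
one nonzero partial derivative is required.

A positive Borel measure $\mu$ on $\RR^2$ with finite moments is
\emph{positive definite} if $\int|F|^2d\mu>0$ for every polynomial $F\neq0$. The
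$Q_k^m$ are \emph{orthogonal polynomials} for $\mu$ if $\int Q_k^mF\,d\mu=0$
whenever $F\in\Pi_{m-1}^2$. A \emph{Gaussian cubature rule} of degree $2m-1$ is an
identity
\begin{equation}\label{eq:cubature}
  \int F\,d\mu=\sum_{\nu=1}^N\lambda_\nu F(\xi_\nu),\quad F\in\Pi_{2m-1}^2,
  \qquad N:=\dim\Pi_{m-1}^2=\binom{m+1}{2},
\end{equation}
with nodes $\xi_\nu\in\RR^2$. No rule of this degree for a positive definite
measure has fewer nodes, and few measures are known to admit such rules for all
$m$; see \cite{BSX,DX,LSX}.

The main result of \cite{X} (Theorem 4.3 and Corollary 4.4 there) assumes that
$a,c\ne0$, $c(c-a)\in\RR$ and $2|c-a|\le|c|$. It asserts that
$Q_0^m,\ldots,Q_m^m$ have $N$ real, simple common zeros, and that the $Q_k^m$ are
orthogonal for a compactly supported positive measure that admits Gaussian
cubature rules for all $m$. The argument given there, the only one we know of,
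expands $Q_k^m$ in Chebyshev polynomials, deduces a matrix three-term relation,
applies multivariate versions of Favard's theorem and a commutativity criterion
for common zeros, and computes Gram matrices by induction. It leaves the measure
undetermined when $a\ne c$.

Our aim is to prove all of these assertions directly, under the single weaker
assumption
$$
   |c-a|<|c|.
$$
We show that the $Q_k^m$ vanish simultaneously when a certain Blaschke product
takes the same value at three distinct roots of the symbol
$c+zt+\bar zt^2+\bar ct^3$. The intermediate value theorem then supplies all $N$
zeros. This part of the proof uses no recurrence and no orthogonality. The
orthogonality, for an explicit measure, follows from the same determinant by
expanding two geometric series. No result of \cite{X}, or of the general theory of
orthogonal polynomials, is needed.

The tools have a long history. Formulas for banded Toeplitz determinants in terms
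of the roots of the symbol are classical \cite{BS,T}, and Lemma~\ref{lem:det} is a
variant with two modified rows. The roots are used as coordinates for the
unperturbed pencil in \cite[Example 8]{AS}. That case, $a=c$, gives Koornwinder's
Chebyshev polynomials of the second kind \cite{K}, whose Gaussian cubature rules
are due to Li, Sun and Xu \cite{LSX}. Our proof of orthogonality adapts the
argument for the Bernstein--Szeg\H{o} polynomials \cite[Section 2.6]{Sz}, which was
carried over to root systems in \cite{DMR}, and locating zeros by a monotone phase
is also a standard device for those polynomials. Van Diejen and Emsiz used
Bernstein--Szeg\H{o} weights to obtain Gaussian rules within the family of
\cite{BSX}, see \cite{DE1}, and rules with more than $N$ nodes for a different
weight on the deltoid, see \cite{DE2}.

Section 2 reduces the problem to exhibiting $N$ real common zeros. The determinant
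is derived in Section 3. Section 4 contains the main theorem and the cubature
rules, followed by a discussion of the weight function and of the range of the
parameters.

\section{Common zeros and cubature rules}

The following lemma is of a standard kind (compare \cite[Chapter 3]{DX}). It uses
nothing about the polynomials except \eqref{eq:monic}.

\begin{lem}\label{lem:count}
Suppose that $Q_0^m,\ldots,Q_m^m$ vanish at $N=\binom{m+1}{2}$ distinct points
$\xi_1,\ldots,\xi_N$ of $\RR^2$.
\begin{enumerate}
\item They have no other common zero in $\CC^2$, and each $\xi_\nu$ is simple.
\item If they are orthogonal polynomials for a positive definite measure $\mu$,
then \eqref{eq:cubature} holds with positive weights $\lambda_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:monic} and induction on the degree, every polynomial can be written
as $F=\sum_kq_kQ_k^m+r$, with $\deg q_k\le\deg F-m$ and $r\in\Pi_{m-1}^2$. The
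remainder $r$ agrees with $F$ at the $N$ points. Starting from any polynomial that
equals $1$ at $\xi_\nu$ and $0$ at the other points, we thus obtain
$\ell_\nu\in\Pi_{m-1}^2$ with the same property. These $N$ polynomials are
linearly independent, so they form a basis of $\Pi_{m-1}^2$, and the division
takes the form
\begin{equation}\label{eq:division}
  F=\sum_{k=0}^mq_kQ_k^m+\sum_{\nu=1}^NF(\xi_\nu)\,\ell_\nu,
  \qquad \deg q_k\le\deg F-m.
\end{equation}

Given any other point $\xi\in\CC^2$, take $F$ equal to $1$ at $\xi$ and $0$ at all
$\xi_\nu$. Then \eqref{eq:division} shows that $\xi$ is not a common zero. Next
take $F=L\ell_\nu$, where $L$ is any affine function that vanishes at $\xi_\nu$.
Differentiating \eqref{eq:division} gives
$\nabla L=\sum_kq_k(\xi_\nu)\nabla Q_k^m(\xi_\nu)$, so $\xi_\nu$ is simple.

For (2), integrating \eqref{eq:division} gives \eqref{eq:cubature} with
$\lambda_\nu=\int\ell_\nu\,d\mu$. The choice $F=|\ell_\nu|^2$ in
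\eqref{eq:cubature} shows that $\lambda_\nu>0$.
\end{proof}

\section{Characteristic polynomials and the roots of the symbol}

Put $b:=c-a$ and assume that $|b|<|c|$. We work on the torus
$$
  \TT:=\{\bt=(t_1,t_2,t_3):\ |t_1|=|t_2|=|t_3|=1,\ t_1t_2t_3=-c/\bar c\}.
$$
To $\bt\in\TT$ we associate the real point $\xi(\bt)=(x,y)$ given by
\begin{equation}\label{eq:z}
   z=-c\,(t_1^{-1}+t_2^{-1}+t_3^{-1}),\qquad \bar z=-\bar c\,(t_1+t_2+t_3).
\end{equation}
By Vieta's formulas,
\begin{equation}\label{eq:p}
   p(t):=c+zt+\bar zt^2+\bar ct^3=\bar c\,(t-t_1)(t-t_2)(t-t_3).
\end{equation}
In particular, $\xi(\bt)$ determines $t_1,t_2,t_3$ up to order. For polynomials
$h_1,h_2,h_3$ in $t$, let
$$
  [h_1,h_2,h_3]:=\det\big(h_l(t_j)\big)_{l,j=1}^3,\qquad
  V:=[1,t,t^2]=\prod_{j<l}(t_l-t_j).
$$
The first and the last row of $A_m$ are accounted for by the two polynomials
$$
   f(t):=c+\bar b\,t^3,\qquad g(t):=b\,t^{m-1}+\bar c\,t^{m+2}.
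$$
Note that $f$ has no zero in $|t|\le1$ and that $g(t)=t^{m+2}\overline{f(t)}$ for
$|t|=1$.

\begin{lem}\label{lem:det}
For $m\ge1$ and $0\le k\le m$, there is a constant $\kappa$, independent of
$\bt\in\TT$, such that
\begin{equation}\label{eq:det}
    V\cdot Q_k^m(\xi(\bt))=\kappa\,[f,\,t^{m+1-k},\,g].
\end{equation}
\end{lem}

\begin{proof}
Let $m\ge2$. If the columns of $A_m$ are labeled by $t,t^2,\ldots,t^{m+1}$, then
its rows are the coefficient vectors of
$$
    p-f,\quad tp,\quad\ldots,\quad t^{m-2}p,\quad t^{m-1}p-g.
$$
We compute in two ways the determinant $D$ whose rows are the coefficient vectors,
in the basis $1,t,\ldots,t^{m+2}$, of the $m+3$ polynomials
$$
    f,\quad t^{m+1-k},\quad g,\quad p,\quad tp,\quad\ldots,\quad t^{m-1}p.
$$

First subtract $f$ from $p$, and $g$ from $t^{m-1}p$. The first column now contains
only the entry $c$ of $f$, and the last column only the entry $\bar c$ of $g$.
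Expanding along these two columns and then along the row of $t^{m+1-k}$ gives
$D=\pm|c|^2Q_k^m$.

Alternatively, use the last $m$ rows to replace $f$, $t^{m+1-k}$, $g$ by their
remainders modulo $p$. The matrix becomes block triangular, and
$D=\bar c^{\,m}\det R$, where $R$ is the $3\times3$ coefficient matrix of the
remainders. A polynomial and its remainder agree at $t_1,t_2,t_3$, so that
$V\det R=[f,t^{m+1-k},g]$. This proves \eqref{eq:det} with
$\kappa=\pm\bar c^{\,m}/|c|^2$.

For $m=1$ we have $[f,h,g]=(|c|^2-|b|^2)[1,h,t^3]$ for every $h$. Since
$p(t_j)=0$, we also have $\bar c\,[1,t^2,t^3]=zV$ and
$\bar c\,[1,t,t^3]=-\bar zV$, and \eqref{eq:det} follows.
\end{proof}

\section{Real common zeros and the measure of orthogonality}

We can now prove the main theorem. It contains \cite[Theorem 4.3]{X}, since
$c\ne0$ and $2|c-a|\le|c|$ imply $|c-a|<|c|$.

\begin{thm}\label{thm:main}
Let $|c-a|<|c|$ and $m\ge1$. Then $Q_0^m,\ldots,Q_m^m$ have exactly
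$\dim\Pi_{m-1}^2$ common zeros in $\CC^2$, all of them real and simple.
\end{thm}

\begin{proof}
If $\bt\in\TT$ has distinct coordinates and $g/f$ takes the same value at all
three, then $V\neq0$ and the determinant in \eqref{eq:det} has two proportional
rows. Hence $\xi(\bt)$ is a real common zero. By Lemma~\ref{lem:count}, it suffices
to produce $\binom{m+1}{2}$ distinct points in this way.

Write $f(e^{i\theta})=c(1+u)$ with $u=\bar be^{3i\theta}/c$. Since $|u|<1$, this
function has a smooth $2\pi$-periodic argument, and
$$
  \frac{g(e^{i\theta})}{f(e^{i\theta})}=e^{i\phi(\theta)},\qquad
  \phi(\theta):=(m+2)\theta-2\arg f(e^{i\theta}).
$$
We have $\phi(\theta+2\pi)=\phi(\theta)+2\pi(m+2)$ and
$$
  \phi'(\theta)=m+2-6\re\frac{u}{1+u}=m-1+3\,\frac{1-|u|^2}{|1+u|^2}>0,
$$
so $\phi$ is an increasing homeomorphism of $\RR$.

Fix $\sigma\in\RR$ with $e^{i\sigma}=-c/\bar c$. For each of the $\binom{m+1}{2}$
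choices of integers $0=n_1<n_2<n_3\le m+1$, put
$$
   \theta_j:=\phi^{-1}(s+2\pi n_j),\qquad j=1,2,3.
$$
The sum $\theta_1+\theta_2+\theta_3$ increases continuously from $-\infty$ to
$\infty$ with $s$, and we choose $s$ so that it equals $\sigma$. Then
$\bt=(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})$ lies in $\TT$. Its coordinates
are distinct, because $\theta_1<\theta_2<\theta_3<\theta_1+2\pi$, and $g/f=e^{is}$
at each of them. Thus $\xi(\bt)$ is a real common zero.

It remains to recover $n_2,n_3$ from $\xi(\bt)$. This point determines the set
$\{t_1,t_2,t_3\}$. List all real arguments of these three numbers in increasing
order. Then $\theta_1,\theta_2,\theta_3$ are three consecutive terms with sum
$\sigma$, and there is only one such triple, since the sums of three consecutive
terms strictly increase. So $\xi(\bt)$ determines the $\theta_j$, and with them
$2\pi n_j=\phi(\theta_j)-\phi(\theta_1)$.
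\end{proof}

We turn to the measure. Write $t_j=e^{i\theta_j}$ and use
$\theta_1,\theta_2\in[0,2\pi)$ as coordinates on $\TT$. The measure
$d\tau=d\theta_1d\theta_2/(4\pi^2)$ is invariant under permutations of
$t_1,t_2,t_3$. Define $\mu_{a,c}$ by
\begin{equation}\label{eq:mu}
  \int F\,d\mu_{a,c}:=\int_\TT F(\xi(\bt))\,
     \frac{|V|^2}{|f(t_1)f(t_2)f(t_3)|^2}\,d\tau .
\end{equation}
This is a finite positive measure whose support is the compact set
$\Omega:=\xi(\TT)$, a rotated and dilated copy of the deltoid region of \cite{K}.
By \eqref{eq:z}, $\partial\bar z/\partial\theta_j=-i\bar c\,(t_j-t_3)$ for $j=1,2$.
As the triangle with vertices $t_1,t_2,t_3$ has area $|V|/4$, we get
\begin{equation}\label{eq:jacobian}
   \left|\frac{\partial(x,y)}{\partial(\theta_1,\theta_2)}\right|
   =\frac12|c|^2|V|.
\end{equation}
Hence $\Omega$ has interior points, and $\mu_{a,c}$ is positive definite.

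\begin{prop}\label{prop:orth}
If $|c-a|<|c|$, then the $Q_k^m$ are orthogonal polynomials for $\mu_{a,c}$.
\end{prop}

\begin{proof}
Let $m\ge1$ and let $F$ be a polynomial. Insert \eqref{eq:det} into \eqref{eq:mu}.
Since $\overline V$ is antisymmetric and $F(\xi(\bt))$ is symmetric in $\bt$, the
six terms of the determinant contribute equally. Keeping the diagonal term and
using $g(t_3)=t_3^{m+2}\overline{f(t_3)}$, we obtain
\begin{equation}\label{eq:integral}
  \int Q_k^mF\,d\mu_{a,c}=6\kappa\int_\TT
  \frac{1}{\bar c+bt_1^{-3}}\cdot\frac{t_2^{m+1-k}}{|f(t_2)|^2}\cdot
  \frac{t_3^{m+2}}{c+\bar bt_3^3}\cdot F(\xi(\bt))\cdot\overline V\,d\tau .
\end{equation}
Call $\alpha_3-\alpha_1$ the \emph{order} of the monomial
$t_1^{\alpha_1}t_2^{\alpha_2}t_3^{\alpha_3}$. On $\TT$ this monomial is a constant
multiple of $t_1^{\alpha_1-\alpha_3}t_2^{\alpha_2-\alpha_3}$, so its integral
vanishes if its order is not zero. Because $|b|<|c|$, each of the five factors in
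\eqref{eq:integral} is an absolutely convergent sum of monomials. If
$F\in\Pi_{m-1}^2$, the geometric series and \eqref{eq:z} show that the orders
occurring in them are at least
$$
     0,\qquad 0,\qquad m+2,\qquad -(m-1),\qquad -2,
$$
respectively. These numbers add up to $1$, so the integral is zero.
\end{proof}

Theorem~\ref{thm:main}, Proposition~\ref{prop:orth} and Lemma~\ref{lem:count}(2)
give the following corollary, which together with the proposition contains
\cite[Corollary 4.4]{X}.

\begin{cor}
Let $|c-a|<|c|$. For every $m\ge1$, the measure $\mu_{a,c}$ admits a Gaussian
cubature rule of degree $2m-1$. Its weights are positive, and its nodes are the
common zeros of $Q_0^m,\ldots,Q_m^m$, which lie in $\Omega$.
\end{cor}

The proof of Xu's results is now complete. We close with three complements.

The first is the weight function in the variables $x,y$, which was left open in
\cite{X}. The discriminant of the cubic \eqref{eq:p} is
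$\bar c^{\,4}V^2=-|c|^4|V|^2$, and the symmetric polynomial $f(t_1)f(t_2)f(t_3)$ can
likewise be written in terms of the coefficients of $p$. This gives
\begin{align*}
  |c|^4|V|^2&=27|c|^4-18|c|^2|z|^2+8\re(\bar cz^3)-|z|^4,\\
  \bar c^{\,3}f(t_1)f(t_2)f(t_3)&=
     c\,\big(c^2\bar a^3+3c\bar a\bar b\,|z|^2+\bar b^2z^3-c\bar b\,\bar z^3\big).
\end{align*}
The map $\xi$ is six-to-one where $V\ne0$. Hence, by \eqref{eq:jacobian},
$$
  d\mu_{a,c}=\frac{3}{\pi^2}\,
  \frac{\big(27|c|^4-18|c|^2|z|^2+8\re(\bar cz^3)-|z|^4\big)^{1/2}}
  {\big|c^2\bar a^3+3c\bar a\bar b\,|z|^2+\bar b^2z^3-c\bar b\,\bar z^3\big|^2}
  \,dx\,dy \quad\text{on }\Omega .
$$
This is the Chebyshev weight of the second kind divided by a polynomial that is
positive on $\Omega$.

Second, the condition $|c-a|<|c|$ is necessary for the $Q_k^m$ to be orthogonal
polynomials for a positive definite measure $\mu$. For arbitrary $a$ and $c$,
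$$
  Q_1^2=z\bar z-|a|^2,\qquad Q_2^2=\bar z^2-\bar az,\qquad
  Q_1^3=z^2\bar z-c\bar z^2-a\bar cz,
$$
so that $zQ_1^2=Q_1^3+cQ_2^2+(|c|^2-|c-a|^2)z$. Multiplying by $\bar z$ and using
orthogonality, we find
$$
   0<\int|Q_1^2|^2d\mu=\int z\bar z\,Q_1^2\,d\mu
    =\big(|c|^2-|c-a|^2\big)\int|z|^2d\mu .
$$

Finally, it is suggested in \cite{X}, on numerical grounds, that the smaller range
$2|c-a|\le|c|$ is sharp for positivity. The discrepancy lies in the Gram matrices.
By Proposition~\ref{prop:orth}, $\int Q_k^m\overline{Q_l^m}\,d\mu_{a,c}$ is given by
\eqref{eq:integral} with $F=\bar z^{m-l}z^l$. Only the terms of lowest order in
each factor contribute, and their product is
$$
  \frac1{\bar c}\cdot\frac{t_2^{m+1-k}}{|f(t_2)|^2}\cdot\frac{t_3^{m+2}}{c}\cdot
  (-\bar ct_1)^{m-l}\Big(-\frac{c}{t_3}\Big)^{l}\cdot\frac1{t_2t_3^2}
  =\frac{(-1)^lc^m}{|c|^2}\,\frac{t_2^{l-k}}{|f(t_2)|^2}.
$$
For $r\ge0$, the coefficient of $t^{-3r}$ in the Fourier series of $|f(t)|^{-2}$ is
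$(-b/\bar c)^r/(|c|^2-|b|^2)$. Consequently,
$$
  \int Q_k^m\,\overline{Q_{k+3r}^m}\,d\mu_{a,c}
  =\Big(\frac{c-a}{\bar c}\Big)^{r}\int|Q_k^m|^2\,d\mu_{a,c},
  \qquad 0\le k\le k+3r\le m.
$$
The Gram matrix $H_n$ displayed in the proof of \cite[Theorem 4.3]{X} agrees with
this for $r=1$, but it omits the entries with $r\ge2$, which are nonzero when
$n\ge6$ and $a\ne c$. The inequality $2|c-a|\le|c|$ is the condition for diagonal
dominance of that truncated matrix.

\end{document}
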